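\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\ta}{{\tilde a}}
\newcommand{\tv}{\tilde v}
\newcommand{\tg}{\tilde g}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Kyle-Back models with private and non-exponential\\ risk preferences}
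\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an equilibrium of the continuous time Kyle-Back model in which the market maker knows neither the value of the assets nor the informed trader's attitude to risk, and we prove that its pricing rule is unique among all path-dependent rules. The trader may have exponential utility with a privately known coefficient or, more generally, a privately known time-consistent monetary utility with a smooth convex driver. We allow countably many preferences, correlated in any way with the value, any number of assets and non-Gaussian beliefs, with no smallness condition. The price solves a maximization problem over martingales. In general the trader is no longer inconspicuous: with exponential utility, the drift of the order flow is the posterior covariance between risk aversion and value.
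\end{abstract}

\section{Introduction}

The purpose of this paper is to solve the insider trading model of Kyle \cite{kyle} and Back \cite{back} when the market maker does not know how the informed trader evaluates risk. In this model, a trader who knows the liquidation value $\tv$ of some assets submits cumulative orders $X$, and noise traders submit Brownian orders $Z$. A market maker sees only $Y=X+Z$ and quotes the conditional expectation of $\tv$. The noise moves the prices at which the informed trader will deal later. Her speed of trading, and hence what can be learned from $Y$, therefore depends on her preferences.

Risk aversion has been studied mostly for exponential utility with a publicly known coefficient. Gaussian values are treated by Holden and Subrahmanyam \cite{hs}, Baruch \cite{baruch} and Cho \cite{cho}, and with imperfect information in \cite{cen}. Bose and Ekren \cite{be1}, whose work is our starting point, obtain an equilibrium for one asset with a strongly log-concave or a regular compactly supported prior, when risk aversion is small. They extend this to several assets with a strongly log-concave prior in \cite{be2}. As reported in \cite{be1}, the thesis \cite{shi} treats bounded values without smallness. Other known preferences have been considered in linear Gaussian models: ambiguity aversion in sequential auctions \cite{vitale} and a mean-variance criterion \cite{dlw}. Uniqueness is known within specified classes of pricing rules \cite{back,cho}, and \cite{cdn,qz} characterize path-dependent equilibria. We know of no existence result in continuous time, even for Gaussian values, in which risk aversion is private.

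Here the trader has a private type $\ta=(\tilde k,\tv)$. The index $\tilde k$ selects a convex function $\tg=g_{\tilde k}$, the driver of her utility. Exponential utility with coefficient $\gamma$ corresponds to $\frac\gamma2|z|^2$, and other drivers describe aversion to ambiguity about the noise. Under Assumption \ref{ass} we prove the following.
\begin{itemize}
\item An equilibrium exists (Theorem \ref{thm:exist}). For instance, any joint law of a square integrable $\tv\in\R^d$ and a coefficient $\tilde\gamma\ge0$ taking finitely many values is allowed.
\item All equilibria have the same pricing rule and give each type the same utility (Theorem \ref{thm:unique}). No Markov property, smoothness or monotonicity is assumed of the competing rules.
\item The order flow has drift $\E[\nabla\tg(\tv-P_t)|\cF^Y_t]$, where $P$ is the price. In our class of preferences, the inconspicuous trading property of \cite{back,cho} holds for all priors only if the driver is quadratic and publicly known (Theorem \ref{thm:drift} and Corollary \ref{cor}).
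\end{itemize}

The last point explains why a new method is needed. The constructions in \cite{be1,be2} use that $Y$ is a Brownian motion for the market maker, and that one exponential transform serves all types. This reduces the problem to a fixed point with a transport constraint at maturity. Neither fact survives here. Instead we maximize
\begin{equation}\label{eq:intro}
\E\Big[\tv\cdot I_T-\int_0^T\tg\big(\tv-\E[\tv|\cF_t]\big)\,dt\Big]
\end{equation}
over all filtrations $(\cF_t)$ and all $(\cF_t)$-Brownian motions $I$, keeping the law of the type fixed. A maximizer exists by compactness. The main step is an exchange inequality (Lemma \ref{lem:exchange}), obtained by grafting the future of one history of the market onto another. It shows that no type wants to deviate, that the price is a functional of the order flow alone, and that the law of the order flow is equivalent to Wiener measure. We never need a partial differential equation for the price.

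Several ideas come from earlier work. For $\tg=0$, \eqref{eq:intro} is the maximal covariance problem underlying \cite{demeyer,bcel} and the martingale Benamou-Brenier problem \cite{bbhk}. Optimization over belief martingales with a running cost appears in \cite{cr}, and \cite{env} gives a variational formulation of the risk neutral Gaussian model with stochastic liquidity. Our decomposition of the trader's gains extends the one in \cite{be1}. Grafting is in the spirit of the monotonicity principle of \cite{bch}, and we also use the gluing argument of Yamada and Watanabe.

Our results have limits. The set of preferences is countable, and drivers with a kink, such as the one in \cite{ce}, are excluded. Trading is absolutely continuous, whereas \cite{be1} also allows diffusive strategies. Expected utility with wealth effects is not covered.

Section \ref{s:model} sets up the model, Section \ref{s:var} introduces the variational problem, and Section \ref{s:main} states the main results. They are proved in Section \ref{s:proof}, using a maximizer that is constructed in Section \ref{s:construct}.

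\subsection{Notations}
We fix $T>0$ and $d\ge1$. The space of continuous paths $[0,T]\to\R^d$ starting at $0$ is $\cC$, and $\W$ is Wiener measure on it. Filtrations are augmented in the usual way, and $(\cF^Y_t)$ is the one generated by $Y$. We write $\langle\nu,\phi\rangle=\int\phi\,d\nu$ and $\mathcal E$ for the stochastic exponential. The \emph{energy} of a drift $b$ is $\int|b_t|^2dt$. Identities between processes hold almost everywhere in time, almost surely.

We use the following form of Girsanov's theorem \cite[Chapter 7]{ls}. A Brownian motion plus an adapted drift of a.s.\ finite energy has a law that is absolutely continuous with respect to $\W$. Conversely, a process with such a law is, in its own filtration, a Brownian motion plus a drift of a.s.\ finite energy.

\section{Problem Formulation}\label{s:model}

There are $d$ assets and the interest rate is zero. The noise $Z$ is a standard Brownian motion. A noise $\sigma Z$ with $\sigma$ invertible reduces to this case if orders are multiplied by $\sigma^{-1}$, and prices and values by $\sigma^\top$.

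Let $\mathbb K$ be a finite or countable set. A \emph{type} is a pair $a=(k,v)\in\cA=\mathbb K\times\R^d$, and each $k$ comes with a driver $g_k:\R^d\to[0,\infty)$. The informed trader learns her type $\ta=(\tilde k,\tv)$ at time $0$. The market maker knows only its law $\pi$. We write $\tg=g_{\tilde k}$.

\begin{assumption}\label{ass}
We have $\int|v|^2d\pi<\infty$. Each $g_k$ is convex, vanishes at $0$, and has an $L$-Lipschitz gradient, where $L>0$ does not depend on $k$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $\tv$ is bounded;
\item[(ii)] $g_k(z)\ge\ell|z|^2$ for some $\ell>0$ and all $k,z$;
\item[(iii)] $g_k(z)\le C|z|$ for all $z$, for some constant $C$ and some $k$ of positive probability.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. Finitely many exponential utilities, possibly including the risk neutral one, always satisfy (ii) or (iii). Writing $g_k^*$ for the convex conjugate, we have
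\begin{equation}\label{eq:g}
g_k(z)\le\tfrac L2|z|^2,\qquad|\nabla g_k(z)|^2\le2Lg_k(z),\qquad g_k^*(q)\ge\tfrac1{2L}|q|^2 .
\end{equation}

\begin{defn}
A \emph{pricing rule} is a progressively measurable map $H:[0,T)\times\cC\to\R^d$ such that $\int_0^t|H_s|^2ds<\infty$ $\W$-a.s.\ for all $t<T$. Rules that agree $dt\otimes\W$-a.e.\ are identified.
\end{defn}

\begin{defn}
A \emph{strategy} is a filtered probability space $(\Omega,(\cG_t),\PP)$ carrying a $\cG_0$-measurable type $\ta$, a Brownian motion $Z$, and a progressive trading rate $\theta$ with $\int_0^t|\theta_s|^2ds<\infty$ for all $t<T$. Given $H$, the order flow, the price and the gains are
\[
Y_t=Z_t+\int_0^t\theta_sds,\qquad P_t=H_t(Y),\qquad W_t=\int_0^t(\tv-P_s)\cdot\theta_s\,ds .
\]
The strategy is \emph{admissible} if $W_T=\lim_{t\uparrow T}W_t$ exists in $\R$, and if there are a stopping time $\rho\le T$ and a finite $\cG_0$-measurable $K$ such that $\theta=0$ after $\rho$ and $\int_0^\rho|P_s|^2ds\le K$.
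\end{defn}

The space is part of the strategy, so the trader may randomize. The bound $K$, which she chooses freely at time $0$, excludes doubling strategies. Her utility is
\begin{equation}\label{eq:U}
\cU=\essinf_q\ \E^q\Big[W_T+\int_0^T\tg^*(q_t)\,dt\,\Big|\,\cG_0\Big].
\end{equation}
Here $q$ ranges over the progressive processes for which $\mathcal E(\int q\cdot dZ)$ is a martingale and the penalty has finite conditional expectation. This martingale is the density of $\PP^q$, under which $Z$ has drift $q$. An undefined expectation counts as $-\infty$.

Formula \eqref{eq:U} is the usual representation of a time-consistent concave monetary utility \cite{dpr}, here with a deterministic and time-homogeneous penalty. For $g_k=0$ it is the expected gain. For $g_k(z)=\frac\gamma2|z|^2$ and a Brownian filtration it is the certainty equivalent $-\frac1\gamma\log\E[e^{-\gamma W_T}|\cG_0]$; see also Remark \ref{rem:cara}. The driver $\max_{|q|\le c}(q\cdot z-|q|^2/2\gamma)$ describes a trader who fears a drift of size at most $c$ in the noise.

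Let $u_H(a)$ be the supremum of $\cU$ over admissible strategies with deterministic type $a$ and trivial $\cG_0$.

\begin{defn}\label{def:eq}
A pricing rule $H$ and an admissible strategy with $\ta\sim\pi$ form an \emph{equilibrium} if
\begin{itemize}
\item the strategy is optimal: $\cU=u_H(\ta)<\infty$ a.s.;
\item the price is rational: $P_t=\E[\tv|\cF^Y_t]$;
\item $\E\sup_{t<T}|Y_t|^2<\infty$.
\end{itemize}
\end{defn}
The last condition ensures that the market maker's gains $-\int Y\cdot dP$ form a true martingale.

\section{A variational problem}\label{s:var}

For an order flow $Y$, a price $P$ and any type $a=(k,v)$, define the \emph{score}
\begin{equation}\label{eq:S}
S^a_t=v\cdot Y_t-N_t-\int_0^tg_k(v-P_s)\,ds,\qquad N_t=\int_0^tP_s\cdot dY_s .
\end{equation}
The trader's problem is to steer the order flow to a path on which her score is maximal.

\begin{lemma}\label{lem:trader}
Let $H$ be a pricing rule and $P=H(Y)$.
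\begin{enumerate}
\item[(i)] $u_H(a)=\sup_{t<T}\esssup_{\W}S^a_t$. Moreover, $\W$-a.s., $S^a_t\le u_H(a)$ for all $a\in\cA$ and $t<T$. The function $v\mapsto u_H(k,v)+\frac{LT}2|v|^2$ is convex and lower semicontinuous.
\item[(ii)] Consider an admissible strategy with $u_H(\ta)<\infty$. If it is optimal, then $S^\ta_t\to u_H(\ta)$ a.s.\ as $t\uparrow T$. The converse holds if one can take $\rho=T$.
\end{enumerate}
\end{lemma}
The proof is in Subsection \ref{ss:trader}.

A \emph{system} is a filtered probability space $(\Omega,(\cF_t),Q)$ with an $(\cF_t)$-Brownian motion $I$ and a random type $\ta\sim\pi$. The type need not be known before $T$; by convention $\cF_T$ is the whole $\sigma$-algebra. We set
\begin{gather*}
M_t=\E[\tv|\cF_t],\qquad\mu_t=\E[\nabla\tg(\tv-M_t)|\cF_t],\\
J=\E\Big[\tv\cdot I_T-\int_0^T\tg(\tv-M_t)\,dt\Big],\qquad V=\sup_{\text{systems}}J .
\end{gather*}
Then $V<\infty$ and $\sup_t\E|\mu_t|^2<\infty$. The next lemma relates $J$ to the score.

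\begin{lemma}\label{lem:mean}
In a system, let $Y=I+\int b\,dt$ on $[0,t_1)$, with $b$ progressive and $\E\sup_{t<t_1}|Y_t|^2<\infty$, and let $P=M$. Then $\sup_{t<t_1}|S^\ta_t|$ is integrable and
\[
\E[S^\ta_t]=\E\Big[\tv\cdot I_t-\int_0^t\tg(\tv-M_s)\,ds\Big],\qquad t<t_1 .
\]
\end{lemma}
\begin{proof}
Integration by parts gives
\[
S^\ta_t=(\tv-M_t)\cdot Y_t+\int_0^tY\cdot dM+\textstyle\sum_i[M^i,I^i]_t-\displaystyle\int_0^t\tg(\tv-M_s)\,ds .
\]
Each term has an integrable supremum, by the inequalities of Doob, Burkholder-Davis-Gundy and Kunita-Watanabe. The first two terms are centered, and the third has mean $\E[\tv\cdot I_t]$.
\end{proof}

The following theorem provides the candidate equilibrium.

\begin{thm}\label{thm:max}
There is a system with $J=V$ for which $Y=I+\int\mu\,dt$ and $P=M$ have the following properties.
\begin{enumerate}
\item[(i)] $\cF_t=\cF^Y_t$ for $t<T$, and the law of $Y$ is equivalent to $\W$. Hence $P=H^*(Y)$ for a pricing rule $H^*$ with continuous paths.
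\item[(ii)] $S^\ta_T=u_{H^*}(\ta)$ a.s., and $\int u_{H^*}d\pi=V$.
\end{enumerate}
Moreover, every system with $J=V$ satisfies $M_{T-}=\tv$.
\end{thm}
The proof occupies Section \ref{s:construct}.

\section{Main Results}\label{s:main}

\begin{thm}[Existence]\label{thm:exist}
There is a strategy that forms an equilibrium with $H^*$, and under which $(\ta,Y)$ has the same law as in Theorem \ref{thm:max}. In particular, in the filtration of the market maker,
\begin{equation}\label{eq:drift}
dY_t=\E[\nabla\tg(\tv-P_t)|\cF^Y_t]\,dt+dI_t
\end{equation}
for a Brownian motion $I$. The trading rate is a function of time, the type, the past order flow and one integer drawn at time $0$. This integer is not needed if $\tv$ is bounded.
\end{thm}

\begin{thm}[Uniqueness]\label{thm:unique}
Every equilibrium has pricing rule $H^*$. Its price is continuous and tends to $\tv$ at $T$. The trader's utility is $u_{H^*}(\ta)$, whose mean is $V$. Moreover, every system with $J=V$ satisfies $M=H^*(I+\int\mu\,dt)$.
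\end{thm}

These theorems are proved in Subsections \ref{ss:exist} and \ref{ss:unique}. We do not claim that the strategy is unique.

\subsection{Properties of the equilibrium}
In any equilibrium, $Y=I+\int b\,dt$ on $[0,T)$ for an $(\cF^Y_t)$-Brownian motion $I$ and an $(\cF^Y_t)$-progressive $b$. The equilibrium is called \emph{inconspicuous} if $b=0$.

\begin{thm}\label{thm:drift}
In every equilibrium,
\[
\Cov(\tv|\cF^Y_t)\,\big(b_t-\E[\nabla\tg(\tv-P_t)|\cF^Y_t]\big)=0 .
\]
If $d=1$ and $\tv$ is not constant, then \eqref{eq:drift} holds in every equilibrium.
\end{thm}

\begin{cor}\label{cor}
If $\Cov(\tv)$ is invertible and $\E[\nabla\tg(\tv-\E\tv)]\ne0$, no equilibrium is inconspicuous. For a given family $(g_k)$, an inconspicuous equilibrium exists for every finitely supported $\pi$ if and only if all the $g_k$ are the same quadratic form.
\end{cor}

Both are proved in Subsection \ref{ss:drift}. With exponential utility and a private coefficient $\tilde\gamma$, formula \eqref{eq:drift} reads
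\[
dY_t=\Cov(\tilde\gamma,\tv\,|\cF^Y_t)\,dt+dI_t .
\]
So the market maker expects net buying when he associates high values with high risk aversion, even though he cannot predict the price.

The equilibrium also sorts traders by risk aversion. Index the types by $(\gamma,v)$ and let $R=\int_0^T|\tv-P_t|^2dt$. By Lemma \ref{lem:trader}, almost surely,
\[
u_{H^*}(\tilde\gamma,\tv)+\tfrac{\tilde\gamma}2R\le u_{H^*}(\gamma,\tv)+\tfrac\gamma2R\quad\text{for all }\gamma .
\]
Add this inequality for two outcomes with the same value. Outside a null set, the more risk averse of the two traders has the weakly smaller cumulative mispricing $R$.

\subsection{Comparison with known exponential utility}
If $\tg(z)=\frac\gamma2|z|^2$ for a known $\gamma$, the drift in \eqref{eq:drift} vanishes, as in \cite{cho,be1,be2}. For trading at a finite rate, our theorems then apply to every $\gamma$ and every square integrable prior.

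As a check, let $d=1$, $\gamma>0$ and $\tv\sim N(m,\Sigma^2)$. In any system, write $d\langle M,I\rangle_t=\lambda_tdt$. Since $\E\int_0^T|\tv-M_t|^2dt=\E\int_{(0,T]}t\,d[M]_t$, for every $\eta>0$ we have
\[
J\le\frac{\eta\Sigma^2}2+\E\int_0^T\Big(\lambda_t-\frac{\eta+\gamma t}2\lambda_t^2\Big)dt
\le\frac{\eta\Sigma^2}2+\int_0^T\frac{dt}{2(\eta+\gamma t)} .
\]
Choose $\eta$ with $\eta(\eta+\gamma T)=T/\Sigma^2$. Then $M_t=m+\int_0^t(\eta+\gamma s)^{-1}dI_s$ and $\tv=M_T$ give equality. Thus $H^*_t=m+\int_0^t(\eta+\gamma s)^{-1}dY_s$, which is the rule of \cite{baruch,cho}.

\subsection{Risk neutral case}
If $\tg=0$, then $V$ is the maximal covariance between $\tv$ and a Gaussian vector $I_T$. It is attained when $\tv$ is the image of $I_T$ under the Brenier map. Since $Y=I$, we recover the pricing rule of \cite{back,bcel}.

\section{Proofs of the main results}\label{s:proof}

\subsection{Informed trader's problem}\label{ss:trader}
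\begin{proof}[Proof of Lemma \ref{lem:trader}]
Let $\bar u(a)=\sup_{t<T}\esssup_\W S^a_t\ge0$. By continuity of paths, rational $t$ suffice. For each $a$, the score $S^a_t$ is a continuous function of
\begin{equation}\label{eq:xi}
\xi_t=(Y_t,N_t,P\one_{[0,t]})\in\R^d\times\R\times L^2([0,T];\R^d).
\end{equation}
Almost surely $\xi_t$ lies in the support of its law, and the essential supremum of a continuous function of $\xi_t$ is its supremum over that support. We call this the \emph{support argument}. It shows that, $\W$-a.s., $S^a_t\le\bar u(a)$ for all $a$ and $t<T$. It also exhibits $\bar u(k,v)+\frac{LT}2|v|^2$ as a supremum of continuous convex functions of $v$.

Consider an admissible strategy. The law of $Y$ on $[0,t]$ is absolutely continuous for $t<T$, so $S^\ta_t\le\bar u(\ta)$. We have
\begin{equation}\label{eq:dec}
W_t=S^\ta_t+\Xi_t,\qquad\Xi_t=\int_0^t\tg(\tv-P_s)\,ds-\int_0^t(\tv-P_s)\cdot dZ_s .
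\end{equation}
Hence $W_T=S^\ta_\rho+\Xi_\rho$, where $S^\ta_\rho$ is a limit on $\{\rho=T\}$. Given $\cG_0$, the integral $\int_0^\rho|\tv-P_s|^2ds$ is bounded. By \eqref{eq:g}, $\Xi_\rho$ is then conditionally integrable under every $\PP^q$ in \eqref{eq:U}, and
\[
\E^q\Big[\Xi_\rho+\int_0^T\tg^*(q)\,ds\Big|\cG_0\Big]
=\E^q\Big[\int_0^\rho\big(\tg(\tv-P)-q\cdot(\tv-P)\big)ds+\int_0^T\tg^*(q)\,ds\Big|\cG_0\Big].
\]
This is nonnegative by Fenchel's inequality. It vanishes for $\hat q=\nabla\tg(\tv-P)\one_{[0,\rho]}$, which is allowed because its energy is bounded given $\cG_0$. Therefore
\begin{equation}\label{eq:sandwich}
\essinf_q\E^q[S^\ta_\rho|\cG_0]\le\cU\le\E^{\hat q}[S^\ta_\rho|\cG_0]\le\bar u(\ta).
\end{equation}

Let $c<\bar u(a)$. For some $t<T$ and $K<\infty$, the event $B=\{S^a_t>c,\ \int_0^t|H_s|^2ds\le K\}$ has positive Wiener measure. By Girsanov's theorem, $\W(\cdot|B)$ is the law of the order flow under an admissible strategy with $\rho=t$. Its utility is at least $c$ by \eqref{eq:sandwich}. Thus $u_H=\bar u$, and (i) follows.

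Since $\PP^{\hat q}\sim\PP$, \eqref{eq:sandwich} shows that a strategy is optimal if and only if $S^\ta_\rho=u_H(\ta)$. It remains to see that $S^\ta$ is then constant after $\rho$. For $t\ge\rho$, put $R_t=\int_\rho^t|\tv-P_s|^2ds$. By time change, there is a Brownian motion $\beta$ with
\[
0\ge S^\ta_t-S^\ta_\rho\ge\beta(R_t)-\tfrac L2R_t .
\]
The process $\beta(r)-Lr/2$ takes positive values immediately. Hence $R=0$, which proves (ii).
\end{proof}

\begin{remark}\label{rem:cara}
For $\tg=\frac{\tilde\gamma}2|\cdot|^2$, \eqref{eq:dec} gives $\E[e^{-\tilde\gamma W_T}|\cG_0]=\E^{\hat q}[e^{-\tilde\gamma S^\ta_\rho}|\cG_0]$. So Lemma \ref{lem:trader}, and with it all our results, hold for the usual exponential utility in any filtration. They also hold if the bound $K$ is replaced by the condition, used in \cite{be1}, that $\mathcal E(\int\hat q\cdot dZ)$ is a martingale.
\end{remark}

\subsection{Proof of Theorem \ref{thm:exist}}\label{ss:exist}
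Take the system of Theorem \ref{thm:max} and write $u=u_{H^*}$. Its price is rational and $\E\sup|Y|^2<\infty$. We must show that the law of $(\ta,Y)$ is produced by an admissible strategy. Let $K=\lceil\int_0^T|P_t|^2dt\rceil$, or a constant upper bound for this integral if $\tv$ is bounded.

\emph{Step 1: For $t<T$, the conditional law of $Y|_{[0,t]}$ given $(\ta,K)$ is absolutely continuous with respect to $\W$.}
Since $\tv=P_{T-}$ is a functional of $Y$, we can work on $(\cC,\W)$. Fix $k$ of positive probability and set
\begin{gather*}
E_k=\{S_T^{(k,\tv)}=u(k,\tv)\},\qquad U(v)=u(k,v)+\tfrac{LT}2|v|^2,\\
\chi(v)=Y_T-\int_0^T\nabla g_k(v-P_s)\,ds .
\end{gather*}
The convex function $v\mapsto S^{(k,v)}_T+\frac{LT}2|v|^2$ has gradient $\chi(v)+LTv$. It lies below $U$, and on $E_k$ it touches $U$ at $\tv$. Thus $\chi(\tv)+LT\tv\in\partial U(\tv)$ on $E_k$. Equivalently,
\[
\tv=\psi(w),\qquad w=\chi(\tv)+(1+LT)\tv,
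\]
where $\psi=(\mathrm{Id}+\partial U)^{-1}:\R^d\to\R^d$ is the $1$-Lipschitz proximal map of $U$.

Fix $w_0\in\R^d$ and let $v_0=\psi(w_0)$. As $\chi$ is $LT$-Lipschitz, on $E_k\cap\{|w-w_0|\le r\}$ we have
\[
|\chi(v_0)+(1+LT)v_0-w_0|\le(2+2LT)r .
\]
On $\{\sup|P|\le n\}$, the vector $\chi(v_0)$ is the terminal value of a Brownian motion with an adapted drift bounded by $L(|v_0|+n)$. Lemma \ref{lem:density} gives
\[
\W\big(E_k,\ \sup|P|\le n,\ |w-w_0|\le r\,\big|\,\cF^Y_t\big)\le Cr^d,
\]
with a deterministic $C$ that is locally bounded in $w_0$. Let $n\to\infty$. It follows that the law of $(w,Y|_{[0,t]})$ on $E_k$ is absolutely continuous with respect to the product of Lebesgue and Wiener measure.

Hence the law of $(\tv,Y|_{[0,t]})$ on $E_k$ is absolutely continuous with respect to a product $\nu_k\otimes\W$, where $\nu_k$ is the image of a Gaussian measure under $\psi$. Now $\{\tilde k=k\}\subset E_k$ a.s., and $(\tilde k,K)$ takes countably many values. So the law of $((\ta,K),Y|_{[0,t]})$ is absolutely continuous with respect to a product whose second factor is $\W$. This proves the claim.

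\emph{Step 2: The strategy.}
Let $\cG_t=\cF^Y_t\vee\sigma(\ta,K)$. Apply Girsanov's theorem conditionally on $(\ta,K)$; jointly measurable versions are provided by \cite{jacod}. We obtain $Y=Z+\int\theta\,dt$ on $[0,T)$, where $Z$ is a $(\cG_t)$-Brownian motion and $\theta$ has finite energy on each $[0,t]$, $t<T$. Both terms on the right of \eqref{eq:dec} converge at $T$, so this strategy is admissible with $\rho=T$. It is optimal by Theorem \ref{thm:max}(ii) and Lemma \ref{lem:trader}(ii). \qed

\subsection{Proof of Theorem \ref{thm:unique}}\label{ss:unique}
We first show that no pricing rule can hold the trader's mean utility below $V$. She imitates a given system, and also trades on any difference between its conditional mean and the quoted price. The case $t_0>0$ of the lemma is needed only for Theorem \ref{thm:drift}.

\begin{lemma}\label{lem:dual}
Let $H$ be a pricing rule with $\int u_Hd\pi<\infty$, and let $t_0\in[0,T)$. In a system, let $Y^0=I+\int b^0dt$, where $b^0$ is progressive, has a.s.\ finite energy, and equals $\mu$ on $(t_0,T]$. Suppose that $H(Y^0)=M$ on $[0,t_0]$ and $\E\sup_{t\le t_0}|Y^0_t|^2<\infty$. Then $J\le\int u_Hd\pi$. If equality holds, then $H(Y^0)=M$ on $[0,T)$ and $S^\ta_T(Y^0)=u_H(\ta)$.
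\end{lemma}
\begin{proof}
Put $\kappa=1+L/2$ and fix $t_n\uparrow T$ with $t_n>t_0$. Call a bounded functional $G$ \emph{simple} if, on each interval $(r_i,r_{i+1}]$ of some partition, it is a fixed Borel function of the path up to $r_i$. For such $G$, the equation
\[
dY_t=dY^0_t+\kappa\,(M_t-G_t(Y))\one_{\{t>t_0\}}\,dt
\]
can be solved interval by interval. Let $P=H(Y)$. Let $\tau$ be the first time at which $\int_{t_0}^t(|M-G(Y)|^2+|M-P|^2)\,ds$ reaches $n$, capped at $t_n$. We switch off the additional drift after $\tau$.

Whatever $G$ is, the drift of $Y$ has energy at most $2\int|b^0|^2dt+2\kappa^2n$, and $\int_{t_0}^\tau|P-G(Y)|^2ds\le2n$. Simple functionals approximate $H$ in $L^2([0,t_n])$ in $\W$-probability. By Lemma \ref{lem:ac}, we can therefore choose $G$ with
\begin{equation}\label{eq:G}
\E\int_{t_0}^\tau|P-G(Y)|^2ds\le n^{-3}.
\end{equation}

Conditioning on $\cF_s$ gives
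\[
\E[S^\ta_\tau-S^\ta_{t_0}]=\E[\tv\cdot(I_\tau-I_{t_0})]+\E\int_{t_0}^\tau\Big((M-P)\cdot\big(\mu+\kappa(M-G(Y))\big)-\tg(\tv-P)\Big)ds .
\]
We also have
\[
\tg(\tv-P)\le\tg(\tv-M)+\nabla\tg(\tv-M)\cdot(M-P)+\tfrac L2|M-P|^2 ,
\]
and the gradient term cancels the term in $\mu$ after taking expectations. Now use \eqref{eq:G}, Lemma \ref{lem:mean} on $[0,t_0]$, the bound $\tg\ge0$, and $S^\ta_\tau\le u_H(\ta)$. We obtain
\begin{equation}\label{eq:weak}
\int u_Hd\pi\ge J-\E[\tv\cdot(I_T-I_\tau)]+\E\int_{t_0}^\tau|M-P|^2ds-\frac\kappa n .
\end{equation}
So $\E\int_{t_0}^\tau|M-P|^2ds$ is bounded in $n$. By \eqref{eq:G} and Markov's inequality, $Q(\tau<t_n)=O(1/n)$. Hence $\tau\to T$ in probability, and \eqref{eq:weak} yields $J\le\int u_Hd\pi$.

Suppose that equality holds, and write $Y^n$ for the process built at stage $n$. By \eqref{eq:weak}, $\E\int_{t_0}^\tau|M-H(Y^n)|^2ds\to0$. By \eqref{eq:G}, the energy of the additional drift also tends to $0$ in mean. Thus $Y^n\to Y^0$ uniformly, in probability, and the energies of the drifts are bounded in probability.

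Fix $t<T$. By Lusin's theorem, the map $y\mapsto H(y)\in L^2([0,t])$ is continuous on compact sets of Wiener measure arbitrarily close to $1$. By Lemma \ref{lem:ac}, all the $Y^n$ and $Y^0$ lie in such a set with uniformly high probability. Hence $H(Y^n)\to H(Y^0)$ in $L^2([0,t])$, in probability, and so $H(Y^0)=M$. Finally, Lemma \ref{lem:mean} gives $\E[S^\ta_T(Y^0)]=J=\E[u_H(\ta)]$, while $S^\ta_T(Y^0)\le u_H(\ta)$.
\end{proof}

Now consider any equilibrium, with rule $H$. Write $Y=I+\int b\,dt$ in the filtration of $Y$. This filtration, $I$ and $\ta$ form a system with $M=P$. By Lemmas \ref{lem:trader}(ii) and \ref{lem:mean},
\[
\int u_Hd\pi=\lim_{t\uparrow T}\E[S^\ta_t]=J\le V .
\]
Apply Lemma \ref{lem:dual} with $t_0=0$ to any maximizer. It gives $V\le\int u_Hd\pi$, so equality holds, and the maximizer satisfies $M=H(I+\int\mu\,dt)$.

For the maximizer of Theorem \ref{thm:max}, this says that $H=H^*$ along an order flow whose law is equivalent to $\W$. Thus $H=H^*$. The system of the equilibrium is itself a maximizer, so $P_{T-}=\tv$ by Theorem \ref{thm:max}. \qed

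\subsection{Proofs of Theorem \ref{thm:drift} and Corollary \ref{cor}}\label{ss:drift}
Take the system of an equilibrium, as above. For rational $t_0<T$, apply Lemma \ref{lem:dual} with $b^0=b$ on $[0,t_0]$ and $b^0=\mu$ afterwards. Equality holds, so $Y^0$ and $Y$ have the same price $P$, and both scores tend to $u_H(\ta)$. Subtracting them,
\[
\lim_{t\uparrow T}\int_{t_0}^t(\tv-P_s)\cdot(b_s-\mu_s)\,ds=0 .
\]
As $t_0$ is arbitrary, $(\tv-P_s)\cdot(b_s-\mu_s)=0$. Multiplying by $\tv-P_s$ and conditioning on $\cF^Y_s$ proves the first statement.

Let $d=1$. On the event $\{\operatorname{Var}(\tv|\cF^Y_{t_0})=0\}$ we have $P=\tv$ and $\mu=0$ after $t_0$. There, for $t\in(t_0,T)$ and any type $a=(k,v)$,
\[
S^a_t(Y^0)-S^a_{t_0}(Y^0)=(v-\tv)(I_t-I_{t_0})-(t-t_0)g_k(v-\tv).
\]
This is conditionally unbounded above unless $v=\tv$. If $\tv$ is not constant, $u_H$ is finite at two types with different values. The event is therefore null, and $b=\mu$. This proves the theorem.

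For the corollary, note that $\cF^Y_0$ is trivial by Blumenthal's law. If $b=0$, letting $t\downarrow0$ in Theorem \ref{thm:drift} gives $\Cov(\tv)\,\E[\nabla\tg(\tv-\E\tv)]=0$. This proves the first claim.

If all the $g_k$ are one quadratic form, the drift in \eqref{eq:drift} vanishes. Conversely, suppose that inconspicuous equilibria exist for all finitely supported $\pi$. Then $\E[\nabla\tg(\tv-\E\tv)]=0$ for all of them with invertible covariance, and by continuity for all of them. The uniform law on $(k,z)$ and $(k',-z)$ shows that the gradients $\nabla g_k$ are equal and odd. The uniform law on the values $z$, $z'$ and $-z-z'$ shows that they are additive, hence linear. \qed

\section{Construction of the maximizer}\label{s:construct}
This section proves Theorem \ref{thm:max}.

\subsection{The supremum is attained}\label{ss:attain}
We use a version of the compactness argument of \cite{mz}. Consider a maximizing sequence of systems. Let $M^\delta$ be $M$ frozen at the left end of each interval of a grid of mesh $\delta$. Orthogonality of increments gives
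\[
\E\int_0^T|M_t-M^\delta_t|^2dt\le\delta\,\E|\tv|^2 .
\]
The step process $M^\delta$ lies in a finite dimensional space and has a bounded second moment. Hence the laws of $(\ta,I,M)$ are tight on the Polish space $\Omega=\cA\times\cC\times L^2([0,T];\R^d)$.

Let $Q$ be a limit point and let $(\ta,I,p)$ be the coordinates. For $t<T$, let $\cF_t$ be generated by $I_{\cdot\wedge t}$ and $p\one_{[0,t]}$. These restrictions are continuous maps, so independence of increments passes to the limit, and $I$ is an $(\cF_t)$-Brownian motion. For a bounded continuous function $\phi$ of the restrictions at time $t$, and for $t'>t$, uniform integrability gives
\[
\E\Big[\phi\int_t^{t'}(\tv-p_s)\,ds\Big]=0 .
\]
The process $p$ has a predictable version, namely the left derivative of its integral. Therefore $p_s=\E[\tv|\cF_s]$ for a.e.\ $s$.

The term $\E[\tv\cdot I_T]$ converges along the subsequence, because both marginals are fixed and square integrable. The cost is a nonnegative continuous function on $\Omega$. So the limit system has $J=V$.

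\subsection{The exchange inequality}
In this subsection we fix any system with $J=V$, and set $P=M$ and $Y=I+\int\mu\,dt$. Lemma \ref{lem:mean} gives $\E[S^\ta_T]=V$. Let $\pi_t$ be the conditional law of $\ta$ given $\cF_t$, and regard $S_t(\omega)$ as a function of the type.

\begin{lemma}\label{lem:exchange}
Let $0\le s\le t\le T$ with $s<T$. For $Q\otimes Q$-a.e.\ $(\omega,\omega')$,
\begin{equation}\label{eq:exchange}
\langle\pi_t(\omega'),S_s(\omega)\rangle\le\langle\pi_t(\omega'),S_t(\omega')\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Let $f:\Omega\times\Omega\to[0,1]$ be $\cF_s\otimes\cF_t$-measurable. Put $f_1=\int f(\cdot,\omega')\,Q(d\omega')$ and $f_2=\int f(\omega,\cdot)\,Q(d\omega)$, and let $0<\e<1/2$. We build a system in which, with weight $\e f$, the future of $\omega'$ after $t$ is moved to follow the past of $\omega$ up to $s$.

\emph{Step 1: The new system.}
On triples $(\omega,\omega',j)\in\Omega\times\Omega\times\{0,1\}$, define a probability $Q^\e$ by the following densities with respect to $Q\otimes Q$:
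\[
1-\e f_2(\omega)\quad\text{on }\{j=0\},\qquad\e f(\omega,\omega')\quad\text{on }\{j=1\}.
\]
The type $a^\e=(k^\e,v^\e)$ is $\ta(\omega)$ if $j=0$ and $\ta(\omega')$ if $j=1$. Its law is $\pi$, since the mass removed from the first branch is restored on the second.

The filtration $(\cF^\e_r)$ is as follows. At each time $r$ one observes $\cF_r$ in the variable $\omega$. At time $s$ the index $j$ is announced. If $j=1$ and $r\ge s$, one also observes $\cF_{r'\wedge T}$ in the variable $\omega'$, where $r'=r+t-s$. Call $\{j=1,\ r\ge s\}$ the \emph{graft} and its complement the \emph{main part}.

On the main part, let $(Y^\e,P^\e)=(Y,P)(\omega)$. On the graft, let $dY^\e_r=dY_{r'}(\omega')$ and $P^\e_r=P_{r'}(\omega')$ while $r'<T$. Afterwards let $dY^\e_r=dI_r(\omega)$ and $P^\e_r=\tv(\omega')$. Let $S^\e$ be the score of $a^\e$ for $(Y^\e,P^\e)$. It equals $S_T^{\ta(\omega)}(\omega)$ at time $T$ if $j=0$. If $j=1$, it equals $S_s(\omega)+S_T(\omega')-S_t(\omega')$, evaluated at the type $\ta(\omega')$. Since $f$ is $\cF_t$-measurable in $\omega'$,
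\begin{equation}\label{eq:first}
\E^\e[S^\e_T]=V+\e\iint f(\omega,\omega')\,\langle\pi_t(\omega'),S_s(\omega)-S_t(\omega')\rangle\,Q(d\omega)\,Q(d\omega') .
\end{equation}

\emph{Step 2: Drift and beliefs.}
Set
\[
M^\e_r=\E^\e[v^\e|\cF^\e_r],\qquad\hat\mu_r=\E^\e[\nabla g_{k^\e}(v^\e-P^\e_r)|\cF^\e_r].
\]
On the graft, the density $\e f$ is known at time $s$. There $M^\e=P^\e$, and $Y^\e$ is a Brownian motion with drift $\hat\mu$.

On the main part, the density of $Q^\e$ with respect to $Q$ on $\cF_r$ is
\[
D_r=1+\e\,\E[f_1-f_2|\cF_r]\quad(r<s),\qquad D_r=1-\e\,\E[f_2|\cF_r]\quad(r\ge s).
\]
In both cases $D\in[\frac12,\frac32]$, and $D-1$ is $\e$ times a fixed bounded martingale. By Girsanov's theorem, $I(\omega)$ acquires a drift that is $O(\e)$ in $L^2(dr\otimes Q^\e)$. Altogether, $Y^\e=I^\e+\int b^\e dr$ for an $(\cF^\e_r)$-Brownian motion $I^\e$, and $b^\e-\mu=O(\e)$ in $L^2$ on the main part.

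For $\phi\in L^1(\pi)$, Bayes' formula gives, on the main part,
\[
\big|\E^\e[\phi(a^\e)|\cF^\e_r]-\langle\pi_r,\phi\rangle\big|\le C\e\,\langle\pi_r+\pi,|\phi|\rangle
\]
with an absolute constant $C$. We apply this to $\phi(a)=v$ and to $\phi(a)=\nabla g_k(v-p)$ at $p=P_r$. It follows that $M^\e-P^\e$ and $b^\e-\hat\mu$ are $O(\e)$ in $L^2(dr\otimes Q^\e)$.

\emph{Step 3: Comparison with $V$.}
Let $J^\e\le V$ be the value of the system with Brownian motion $I^\e$. We have
\[
\E^\e[S^\e_T]=\E^\e\Big[v^\e\cdot I^\e_T+\int_0^T\big((M^\e-P^\e)\cdot b^\e-g_{k^\e}(v^\e-P^\e)\big)dr\Big].
\]
Expanding $g_{k^\e}(v^\e-M^\e)$ around $v^\e-P^\e$, we get
\[
\E^\e[S^\e_T]\le J^\e+\E^\e\int_0^T\Big((M^\e-P^\e)\cdot(b^\e-\hat\mu)+\tfrac L2|M^\e-P^\e|^2\Big)dr\le V+O(\e^2).
\]
So the double integral in \eqref{eq:first} is nonpositive. As $f$ is arbitrary, \eqref{eq:exchange} follows.
\end{proof}

Define $u(a)=\sup_{s<T}\esssup_QS^a_s$. The support argument gives, almost surely, $S^a_s\le u(a)$ for all $a$ and $s\le T$. We use Lemma \ref{lem:exchange} in three ways.

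First take $t=T$, so that $\pi_T=\delta_\ta$, and let $s$ run over the rationals. By Fubini's theorem $u(\ta)\le S^\ta_T$. Hence
\begin{equation}\label{eq:contact}
S^\ta_T=u(\ta),\qquad\int u\,d\pi=V .
\end{equation}
Next take $s=0$, and put $\bar P_t=\frac1t\int_0^tP_r\,dr$. Then $\langle\pi_t,S_t\rangle\ge0$, and Jensen's inequality gives
\begin{equation}\label{eq:zero}
t\,\E[\tg(\tv-\bar P_t)|\cF_t]\le P_t\cdot Y_t-N_t .
\end{equation}
Finally take $s=t<T$. For a.e.\ $\omega'$, the left side of \eqref{eq:exchange} is a continuous function of $\xi_t(\omega)$, defined in \eqref{eq:xi}. By the support argument, there is a set $\Omega_t$ of full measure such that
\begin{equation}\label{eq:pairs}
\langle\pi_t(\omega'),S_t(\omega)-S_t(\omega')\rangle\le0\quad\text{for all }\omega,\omega'\in\Omega_t .
\end{equation}

\subsection{The value is revealed}
We still consider any maximizer. Let $t=T-\delta$ and $\Delta I=I_T-I_t$. Draw $a'=(k',v')$ from $\pi_t$, conditionally independently of everything else. We have $(S^{a'}_T-S^{a'}_t)^+\le u(a')-S^{a'}_t$. By \eqref{eq:contact}, the right side has mean
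\[
\E[S^\ta_T-S^\ta_t]\le\E[\tv\cdot\Delta I]=\E[(P_{T-}-P_t)\cdot\Delta I]=o(\sqrt\delta).
\]
On the other hand,
\[
S^{a'}_T-S^{a'}_t=(v'-P_t)\cdot\Delta I-\int_t^T(P-P_t)\cdot dI+\int_t^T\big((v'-P)\cdot\mu-g_{k'}(v'-P)\big)dr .
\]
The last two terms are $o(\sqrt\delta)$ in $L^1$. The positive part of the first has mean $\sqrt{\delta/2\pi}\;\E|\tv-P_t|$. Hence $\E|\tv-P_t|\to0$, that is, $M_{T-}=\tv$.

\subsection{The price is a functional of the order flow}
We now take the maximizer on the Polish space of Subsection \ref{ss:attain}. Let
\[
\rho_n=\inf\{t:\E[|\tv|\,|\cF_t]\ge n\}\wedge T,\qquad Y^n=I+\int\mu\one_{[0,\rho_n)}\,dt .
\]
Before $\rho_n$ we have $|P|\le n$ and $|\mu|\le2Ln$. So $Y^n$ is an $(\cF_t)$-Brownian motion under a measure $Q^n\sim Q$.

Let $\hat Q$ be the law of two copies $(\omega,\omega')$ of $Q^n$ that share the path $Y^n$ and are conditionally independent given it. Primes will denote quantities evaluated at $\omega'$. For $B\in\cF_t$, the probability $Q^n(B|Y^n)$ depends only on $Y^n|_{[0,t]}$. As in the Yamada-Watanabe theorem \cite[Section 5.3.D]{ks}, it follows that $Y^n$ is a $\hat Q$-Brownian motion in the product filtration.

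Put $\rho=\rho_n\wedge\rho_n'$. Both marginals of $\hat Q$ are equivalent to $Q$. So $\hat Q$-a.s., \eqref{eq:pairs} holds for all rational $t$, and it also holds with $\omega$ and $\omega'$ interchanged. For $t<\rho$ we have $Y_t=Y'_t$, so the terms $v\cdot Y_t$ cancel. Moreover,
\[
|g_k(v-p)-g_k(v-p')|\le L(|v|+n)|p-p'|\quad\text{if }|p|,|p'|\le n .
\]
The two inequalities therefore give, first for rational $t<\rho$ and then by continuity for all $t\le\rho$,
\[
\Big|\int_0^t(P-P')\cdot dY^n\Big|=|N_t-N'_t|\le2Ln\int_0^t|P-P'|\,dr .
\]
Let $\varphi(t)=\hat\E\int_0^{t\wedge\rho}|P-P'|^2dr$. If $\varphi(t_0)=0$, It\^o's isometry and the Cauchy-Schwarz inequality yield $\varphi(t)\le4L^2n^2(t-t_0)\varphi(t)$ for $t>t_0$. Proceeding in steps of fixed length, we get $\varphi=0$. By right continuity, $P=P'$ on $[0,\rho)$.

Fix $t<T$. The measure $Q^n(P_t\in\cdot\,,\ t<\rho_n\,|\,Y^n)$ has its square concentrated on the diagonal, so it is a multiple of a Dirac mass. It depends only on $Y^n|_{[0,t]}$, and $Y^n=Y$ up to $\rho_n$. Hence $P_t=h_n(Y|_{[0,t]})$ on $\{t<\rho_n\}$ for a Borel function $h_n$. These events increase to a set of full measure. So $P_t$ is $\cF^Y_t$-measurable, and $P_t=\E[\tv|\cF^Y_t]$.

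Replace $\cF_t$ by $\cF^Y_t$ for $t<T$, and replace $I$ by the innovation process $Y-\int\E[\mu_t|\cF^Y_t]\,dt$. The new system has the same $M$, and its $\mu$ is the projection of the old one. So it has the same $Y$, and $J=\E[S^\ta_T]=V$. From now on we work with this maximizer.

\subsection{The law of the order flow is equivalent to Wiener measure}
The processes $P$ and $\mu$ are now functionals of $Y$, and the law of $Y$ is absolutely continuous with respect to $\W$. Let $D$ be its density process on $\cC$, and let $\zeta=\inf\{t:D_t=0\}>0$. An event determined by time $t$ that is null for the law of $Y$ is $\W$-null on $\{t<\zeta\}$. So the almost sure relations proved above hold $\W$-a.s.\ before $\zeta$.

We argue under $\W$ on the event $\{\zeta\le T\}$. Since $D=\mathcal E(\int\mu\cdot dY)$ before $\zeta$, the energy of $\mu$ on this event is finite on $[0,\zeta/2]$ and infinite on $[0,\zeta)$. We will reach a contradiction.

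Put $A_t=\int_0^t|P_r|^2dr$, and let $C$ denote finite random constants. By time change, $|N_t|\le C(1+A_t)$ for $t<\zeta$. Also $|\bar P_t|^2\le A_t/t$. By \eqref{eq:g} and \eqref{eq:zero},
\[
|\mu_t|\le L|P_t-\bar P_t|+\Big(\frac{2L}t\,(P_t\cdot Y_t-N_t)\Big)^{1/2}.
\]
Thus $|\mu_t|^2\le C(1+|P_t|^2+A_t)$ for a.e.\ $t\in(\zeta/2,\zeta)$. It is therefore enough to show that $A_\zeta<\infty$. We go through the cases of Assumption \ref{ass}.

In case (i), $P$ is bounded.

In case (ii), \eqref{eq:zero} and Jensen's inequality give $\ell t\,|P_t-\bar P_t|^2\le P_t\cdot Y_t-N_t$. Hence $|P_t|^2\le C(1+A_t)$ for a.e.\ $t\in(\zeta/2,\zeta)$, and Gronwall's lemma applies.

In case (iii), \eqref{eq:contact} provides a type $a=(k,v)$ with $u(a)<\infty$ whose driver grows at most linearly. Let $R_t=\int_0^t|v-P_r|^2dr$. By time change, there is a Brownian motion $\beta$ with
\[
u(a)\ge S^a_t\ge\beta(R_t)-C\sqrt{R_t},\qquad t<\zeta .
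\]
The law of the iterated logarithm forces $R_\zeta<\infty$, and so $A_\zeta<\infty$.

Thus $\W(\zeta\le T)=0$, and the law of $Y$ is equivalent to $\W$. Consequently $P=H^*(Y)$ for a pricing rule $H^*$. Its paths are continuous, because under a measure equivalent to $\W$ all martingales of the Brownian filtration are continuous. By Lemma \ref{lem:trader}(i), $u=u_{H^*}$, so \eqref{eq:contact} is statement (ii). This completes the proof of Theorem \ref{thm:max}. \qed

\appendix
\section{Auxiliary Results}
In both lemmas, $B$ is a Brownian motion in some filtration $(\cF_t)$, $b$ is progressive, and $Y=B+\int b\,dt$.

\begin{lemma}\label{lem:ac}
For every Borel set $E\subset\cC$ and every $K>0$,
\[
\PP(Y\in E)\le\PP\Big(\int_0^T|b_t|^2dt>K\Big)+e^{K/2}\,\W(E)^{1/2}.
\]
\end{lemma}
\begin{proof}
By stopping the drift, we may assume that its energy is at most $K$. Then $Y$ is a Brownian motion under a measure $\hat\PP\sim\PP$ with $\hat\E[(d\PP/d\hat\PP)^2]\le e^K$. Apply the Cauchy-Schwarz inequality.
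\end{proof}

\begin{lemma}\label{lem:density}
If $|b|\le c$ and $t<T$, the conditional law of $Y_T$ given $\cF_t$ has a density bounded by a constant that depends only on $c$, $d$ and $T-t$.
\end{lemma}
\begin{proof}
By conditioning and translation, we may take $t=0$. Let $\hat\PP$ be the Girsanov measure under which $Y$ is a Brownian motion. The density of $Y_T$ at $x$ is the Gaussian density times $\hat\E[\mathcal E(\int b\cdot dY)_T\,|\,Y_T=x]$.

Given $Y_T=x$, we have $dY_s=d\hat B_s+\frac{x-Y_s}{T-s}ds$, where $\hat B$ is a Brownian motion in the enlarged filtration. Moreover,
\[
\int_0^T\frac{|x-Y_s|}{T-s}\,ds\le|x|+\Gamma,\qquad\Gamma=\int_0^T\frac{|Y_s-sY_T/T|}{T-s}\,ds .
\]
The variable $\Gamma$ is independent of $Y_T$. It is an a.s.\ finite seminorm of the Brownian bridge, so it has all exponential moments by Fernique's theorem. By the Cauchy-Schwarz inequality, the conditional expectation above is at most
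\[
e^{c^2T/2+c|x|}\,\big(\hat\E\,e^{2c\Gamma}\big)^{1/2}.
\]
The product of this bound and the Gaussian density is bounded in $x$.
\end{proof}

\end{document}
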